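\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ix}[1]{\int_{\R^2}{#1}\,dx}
\newcommand{\iz}[1]{\int_{\R^2}{#1}\,dz}
\newcommand{\ixy}[1]{\iint_{\R^2\times\R^2}f(x)\,f(y)\,{#1}\,dx\,dy}

\title{A determinantal proof of the generalized logarithmic\\ Hardy-Littlewood-Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the sharp logarithmic Hardy-Littlewood-Sobolev inequality with an external potential in the plane, due to J.~Dolbeault and X.~Li. The classical inequality, without potential, is proved along the way. The attractive and repulsive regimes both follow by averaging two estimates on the discriminant of $N$ points. One estimate is Hadamard's inequality. The other combines H\"older's inequality with a Pl\"ucker formula, which we prove directly. The argument uses no rearrangement, flow, mass transport or compactness.
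\end{abstract}

{\small\noindent\emph{Keywords:} logarithmic Hardy-Littlewood-Sobolev inequality; entropy; discriminant; Pl\"ucker formulas.\\
\emph{MSC 2020:} 26D10; 31A15; 15A15.}

\section{Main result and motivation}\label{Sec:Intro}

Our \emph{reference density} $\mu$, which has mass one, and the associated \emph{external potential} $V$ are
\[
\mu(x):=\frac1{\pi\,(1+|x|^2)^2}\,,\qquad V(x):=-\log\mu(x)=2\log(1+|x|^2)+\log\pi\,,\qquad x\in\R^2\,.
\]
We write $\mathrm L^1_+(\R^2)$ for the cone of nonnegative integrable functions. The purpose of this note is to give an elementary proof of the following result of J.~Dolbeault and X.~Li~\cite{DL}.

\begin{theorem}\label{Thm:Main}
Let $\alpha\ge0$ and let $f\in\mathrm L^1_+(\R^2)$ have mass $M>0$. Then
\begin{multline}\label{Main}
\ix{f\log\Big(\frac fM\Big)}+\alpha\ix{V f}+M\,(1-\alpha)\,(1+\log\pi)\\
\ge\frac2M\,(\alpha-1)\ixy{\log|x-y|}\,.
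\end{multline}
The function $f_\star=M\mu$ is optimal. If $\alpha>0$, no other function of mass $M$ is optimal.
\end{theorem}

The inequality is asserted whenever its two sides are defined in $[-\infty,+\infty]$, and $f$ is \emph{optimal} if they are finite and equal. Section~\ref{Sec:All} gives a form of~\eqref{Main} that makes sense for every~$f$.

By homogeneity we may take $M=1$, and we do so from now on. Set
\[
\mathcal I[f]:=\ixy{\log\big(|x-y|^2\big)}\,.
\]
When all integrals converge, the left side of~\eqref{Main} minus the right side is $\mathcal A[f]+\alpha\,\mathcal B[f]$, where
\[
\mathcal A[f]:=\ix{f\log f}+\mathcal I[f]+1+\log\pi\,,\qquad
\mathcal B[f]:=2\ix{f\log(1+|x|^2)}-\mathcal I[f]-1\,.
\]
The inequality $\mathcal A\ge0$ is the case $\alpha=0$, that is, the classical \emph{logarithmic Hardy-Littlewood-Sobolev inequality}. It governs the \emph{attractive range} $\alpha<1$. The inequality $\mathcal B\ge0$ governs the \emph{repulsive range} $\alpha>1$. The two are linked by the relative entropy, since
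\begin{equation}\label{Sum}
\mathcal A[f]+\mathcal B[f]=\ix{f\log\Big(\frac f\mu\Big)}\,.
\end{equation}

Theorem~\ref{Thm:Main} was introduced to bound the free energy of drift-diffusion-Poisson systems from below. Its proof in~\cite{DL} extends the method of E.~Carlen, J.~Carrillo and M.~Loss~\cite{CCL}. It relies on the regularity and large time behaviour of a fast diffusion equation, and on a sharp Gagliardo-Nirenberg inequality. The splitting into $\mathcal A$ and $\mathcal B$ is due to J.~Dolbeault, R.~Frank and L.~Jeanjean~\cite[Section~2.1]{DFJ}. They prove $\mathcal B\ge0$ by writing $\mathcal B[f]$ as the Coulomb energy of $f-\mu$, and they quote $\mathcal A\ge0$, which is where the difficulty lies.

The inequality $\mathcal A\ge0$ goes back to E.~Carlen and M.~Loss~\cite{CL} and to W.~Beckner~\cite{Beckner}, in connection with Lieb's sharp Hardy-Littlewood-Sobolev inequality. Besides the flow of~\cite{CCL}, there is a proof by reflection positivity~\cite{FL}. There is also a short one by V.~Calvez and J.~Carrillo~\cite{CC}, who reduce to radial functions by Riesz's rearrangement theorem and then use Newton's theorem and mass transport. The dual inequality of Onofri has been proved by optimal transport~\cite{ABG}, by complex geometry~\cite{Berman}, and in several other ways surveyed in~\cite{DEJ}.

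The proof below needs none of these results. Its tools are textbook facts on determinants, Green's formula on a disk, and the inequalities of H\"older and Jensen. It applies to $f$ directly, with no symmetry reduction and no density argument. Uniqueness is read off from~\eqref{Sum}, and we never compute the potential of~$\mu$.

Several of the ingredients are classical. Lemma~\ref{Lem:Plucker} is a case of the Pl\"ucker formulas for a rational normal curve, and the weights $N-k$ with which we combine them are those of the usual count of inflection points: see~\cite[Chapter~2, Section~4]{GH}. Identity~\eqref{Toda} is the corresponding Toda system. Hadamard's inequality is a standard way to bound a discriminant~\cite{Mahler}. Approximating entropy inequalities with polynomials of large degree, or with $N$ random points, is a familiar idea in K\"ahler geometry~\cite{RTZ,ABS}, where~\eqref{Holder} would be called a quantized Moser-Trudinger inequality. What we have not found in the literature is the derivation of~\eqref{Holder} from the Pl\"ucker formulas, and the resulting proof of $\mathcal A\ge0$.

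\section{Proof of the main result}\label{Sec:Proof}

We first describe the method. Jensen's inequality bounds the entropy of $f$ from below in terms of any positive test function whose integral is under control. We build such a function from $N$ points, and control its integral by their discriminant. When the points are drawn independently with law $f$, the logarithm of the discriminant has mean $\binom N2\,\mathcal I[f]$. The sharp constant appears as $N\to\infty$.

We identify $\R^2$ with $\C$ and write $dz$ for Lebesgue measure. Fix $N\ge2$ and distinct points $x_1,\dots,x_N$. For $S\subset\{1,\dots,N\}$ and $0\le k\le N$, let
\[
D_S:=\prod_{i,j\in S,\ i<j}|x_i-x_j|^2\,,\qquad
T_k(z):=\sum_{|S|=k}D_S\prod_{j\notin S}|z-x_j|^{2k}\,.
\]
Each $T_k$ is positive on $\C$: at $z=x_i$, consider a set $S$ containing $i$. In particular,
\[
T_0=1\,,\qquad T_1(z)=\sum_{i=1}^N\prod_{j\ne i}|z-x_j|^2\,,\qquad T_N=D:=\prod_{i<j}|x_i-x_j|^2\,.
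\]

\begin{lemma}\label{Lem:Plucker}
For $1\le k\le N-1$, we have
\[
\iz{\frac{T_{k-1}\,T_{k+1}}{T_k^2}}=\pi\,\frac{N-k}k\,.
\]
\end{lemma}

\begin{proof}
For $z\notin\{x_1,\dots,x_N\}$, set
\[
w_j:=\frac1{x_j-z}\,,\qquad m_{a,b}:=\sum_{j=1}^Nw_j^a\,\overline w_j^{\,b}\,,\qquad\tau_k:=\det(m_{a,b})_{1\le a,b\le k}\,,\qquad\tau_0:=1\,.
\]
Since $|w_i-w_j|=|x_i-x_j|\,|w_i|\,|w_j|$, the Cauchy-Binet and Vandermonde formulas give
\begin{equation}\label{Gram}
\tau_k=\sum_{|S|=k}\big|\det(w_j^a)_{1\le a\le k,\,j\in S}\big|^2=\sum_{|S|=k}D_S\prod_{j\in S}|w_j|^{2k}=T_k\,\prod_{j=1}^N|w_j|^{2k}\,.
\end{equation}

Let $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. As $\partial w_j=w_j^2$ and $\bar\partial w_j=0$, we have $\partial m_{a,b}=a\,m_{a+1,b}$ and $\bar\partial m_{a,b}=b\,m_{a,b+1}$. So $\partial$ turns each row into a multiple of the next one, and $\bar\partial$ does the same to columns. When we differentiate $\tau_k$, only the last row or column contributes. Denote by $[r,s]$ the minor of $(m_{a,b})_{1\le a,b\le k+1}$ obtained by deleting row $r$ and column $s$. Then
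\[
\tau_k=[k+1,k+1]\,,\quad\partial\tau_k=k\,[k,k+1]\,,\quad\bar\partial\tau_k=k\,[k+1,k]\,,\quad\bar\partial\partial\tau_k=k^2\,[k,k]\,.
\]
These four minors, divided by $\tau_{k-1}$, are the entries of the $2\times2$ Schur complement of the leading block of size $k-1$. That complement has determinant $\tau_{k+1}/\tau_{k-1}$ (this is the Desnanot-Jacobi identity). Hence
\[
\tau_k\,\bar\partial\partial\tau_k-\partial\tau_k\,\bar\partial\tau_k=k^2\,\tau_{k-1}\,\tau_{k+1}\,.
\]
Now $\Delta=4\,\bar\partial\partial$ and each $\log|w_j|$ is harmonic. By~\eqref{Gram}, we obtain
\begin{equation}\label{Toda}
\Delta\log T_k=4\,k^2\,\frac{T_{k-1}\,T_{k+1}}{T_k^2}\,,
\end{equation}
first away from the points $x_j$, then everywhere by continuity.

Finally, $T_k$ is a polynomial on $\R^2$ whose part of highest degree is a positive multiple of $|z|^{2k(N-k)}$. Thus $r\,\partial_r\log T_k\to2\,k\,(N-k)$ uniformly as $r=|z|\to\infty$. Green's formula on large disks shows that the integral of~\eqref{Toda} is $4\pi\,k\,(N-k)$.
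\end{proof}

We can now state the two estimates on the discriminant $D$. They involve the same constant. Let $p:=N(N-1)/2$ and
\[
\kappa_N:=\prod_{k=1}^{N-1}\Big(\frac{N-k}k\Big)^{(N-k)/p}=\prod_{\ell=0}^{N-1}\binom{N-1}\ell^{1/p}\,.
\]
The two products agree because $\binom{N-1}\ell=\prod_{k=1}^\ell\frac{N-k}k$.

\begin{lemma}\label{Lem:Disc}
We have $\lim_{N\to\infty}\log\kappa_N=1$ and, for any distinct points $x_1,\dots,x_N$,
\begin{align}
D^{1/p}\iz{T_1^{-2/(N-1)}}&\le\pi\,\kappa_N\,,\label{Holder}\\
\kappa_N\,D^{1/p}&\le\prod_{j=1}^N\big(1+|x_j|^2\big)^{2/N}\,.\label{Hadamard}
\end{align}
\end{lemma}

\begin{proof}
Changing $k$ into $N-k$, we recognize a Riemann sum:
\[
\log\kappa_N=\frac2{N-1}\sum_{k=1}^{N-1}\frac kN\,\log\frac k{N-k}\;\longrightarrow\;2\int_0^1t\,\log\frac t{1-t}\,dt=1\,.
\]
It converges because $t\log t$ is continuous on $[0,1]$ and $t\log(1-t)$ is monotone and integrable.

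Since $N-k$ is affine in $k$, the following product telescopes:
\[
\prod_{k=1}^{N-1}\Big(\frac{T_{k-1}\,T_{k+1}}{T_k^2}\Big)^{N-k}=\frac{T_0^{N-1}\,T_N}{T_1^N}=\frac D{T_1^N}\,.
\]
Raise it to the power $1/p$ and integrate. The exponents $(N-k)/p$ add up to $1$, so H\"older's inequality and Lemma~\ref{Lem:Plucker} give~\eqref{Holder}.

The matrix with entries $\binom{N-1}\ell^{1/2}x_j^\ell$, for $1\le j\le N$ and $0\le\ell\le N-1$, has a determinant of squared modulus $\kappa_N^p\,D$. Its $j$-th row has squared norm $(1+|x_j|^2)^{N-1}$. Hadamard's inequality, which bounds a determinant by the product of the norms of its rows, gives~\eqref{Hadamard}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Main}]
Recall that $M=1$. We shall use the pointwise form of Jensen's inequality,
\begin{equation}\label{Jensen}
a\log a-a\log b\ge a-b\qquad\forall\,a\ge0\,,\ b>0\,,
\end{equation}
in which equality holds only if $a=b$.

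\medskip\noindent1) We first dispose of infinite values. Suppose that $Vf$ is not integrable. If $\alpha>0$, the left side of~\eqref{Main} can only be $+\infty$. If $\alpha=0$, the right side can only be $-\infty$, since $\ix{f(x)\log_+|x-y|}=+\infty$ for every $y$. Suppose next that $Vf$ is integrable but $f\log f$ is not. Then the left side is $+\infty$, because $f\log f\ge f-\mu-Vf$ by~\eqref{Jensen}. In all these cases~\eqref{Main} holds and $f$ is not optimal.

So we may assume that $Vf$ and $f\log f$ are integrable. Then $\log|x-y|$ and $\log(1+|x-y|^2)$ are integrable against $f(x)\,f(y)\,dx\,dy$. Indeed, $1+|x-y|^2\le2\,(1+|x|^2)\,(1+|y|^2)$, while on the set $|x-y|<1$ we can use the bound $-f(y)\log|x-y|\le f(y)\log f(y)+|x-y|^{-1}$ given by~\eqref{Jensen}.

Below, to \emph{average} means to integrate against the probability measure $\prod_{j=1}^Nf(x_j)\,dx_j$. The points $x_j$ are distinct almost surely, and the average of $\frac1p\log D$ is $\mathcal I[f]$.

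\medskip\noindent2) We prove that $\mathcal A[f]\ge0$. Let $Q(z):=\prod_{j=1}^N\big(\frac1N+|z-x_j|^2\big)$. Expanding the product shows that $Q\ge T_1/N$. By~\eqref{Holder}, the function $g:=Q^{-2/(N-1)}$ satisfies
\[
Z:=\iz g\le\pi\,\kappa_N\,N^{2/(N-1)}\,D^{-1/p}\,.
\]
Integrating~\eqref{Jensen} with $a=f$ and $b=g/Z$, we get
\[
\iz{f\log f}\ge\iz{f\log g}-\log Z\ge\frac{\log D}p-\frac2{N-1}\iz{f\log Q}-\log(\pi\,\kappa_N)-\frac{2\log N}{N-1}\,.
\]
After averaging, this becomes
\[
\iz{f\log f}\ge\mathcal I[f]-\frac{2N}{N-1}\ixy{\log\Big(\frac1N+|x-y|^2\Big)}-\log(\pi\,\kappa_N)-\frac{2\log N}{N-1}\,.
\]
As $N\to\infty$, the double integral tends to $\mathcal I[f]$ by dominated convergence. The right side therefore tends to $-\,\mathcal I[f]-1-\log\pi$, and $\mathcal A[f]\ge0$.

\medskip\noindent3) We prove that $\mathcal B[f]\ge0$. Averaging the logarithm of~\eqref{Hadamard} gives
\[
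\log\kappa_N+\mathcal I[f]\le2\ix{f\log(1+|x|^2)}\,,
\]
and we let $N\to\infty$. Together with 2), this yields $\mathcal A[f]+\alpha\,\mathcal B[f]\ge0$, which is~\eqref{Main}.

\medskip\noindent4) By~\eqref{Sum}, the nonnegative numbers $\mathcal A[\mu]$ and $\mathcal B[\mu]$ add up to $0$. Both vanish, so $\mu$ is optimal for every $\alpha\ge0$. Conversely, if $f$ is optimal for some $\alpha>0$, then $\mathcal A[f]=\mathcal B[f]=0$. Hence $\ix{f\log(f/\mu)}=0$ by~\eqref{Sum}, and the equality case of~\eqref{Jensen} gives $f=\mu$ almost everywhere.
\end{proof}

\section{Consequences}\label{Sec:Csq}

\subsection{A remainder term}

The last step of the proof is quantitative. For a probability density $f$ with $Vf$ and $f\log f$ integrable, the signs of $\mathcal A$ and $\mathcal B$ and identity~\eqref{Sum} show that
\[
\mathcal A[f]+\alpha\,\mathcal B[f]\ge\min\{1,\alpha\}\ix{f\log\Big(\frac f\mu\Big)}\,.
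\]
If $\alpha\le1$, the factor $\alpha$ cannot be improved. Indeed $\mathcal A$ is invariant under translations, so every translate of $\mu$ gives equality.

\subsection{Extension to arbitrary densities}\label{Sec:All}

For densities with heavy tails, the terms of~\eqref{Main} may produce the indeterminate form $\infty-\infty$. This is avoided by grouping them with the kernel
\[
K(x,y):=\log\frac{(1+|x|^2)\,(1+|y|^2)}{|x-y|^2}\,,
\]
which is nonnegative by the Cauchy-Schwarz inequality.

\begin{corollary}
For every probability density $f$ on $\R^2$, we have, with values in $[0,+\infty]$,
\[
1\le\ixy{K(x,y)}\le1+\ix{f\log\Big(\frac f\mu\Big)}\,.
\]
\end{corollary}

\begin{proof}
If $f$ is bounded with bounded support, the double integral equals $1+\mathcal B[f]$, and the two inequalities are $\mathcal B[f]\ge0$ and $\mathcal A[f]\ge0$. In general, apply them to the normalized restriction of $f$ to $\{x:|x|\le n,\ f(x)\le n\}$ and let $n\to\infty$. We can pass to the limit by monotone convergence, since $K\ge0$ and $f\log(f/\mu)\ge-\mu$.
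\end{proof}

\end{document}
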